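\documentclass[a4paper,11pt]{amsart}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\setlist[enumerate]{itemsep=0.15cm,label=\upshape(\alph*)}
\numberwithin{equation}{section}
\renewcommand{\theequation}{\thesection-\arabic{equation}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\z}{\mathfrak{z}}
\newcommand{\lie}{\mathfrak{l}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\F}{\mathrm{F}}
\newcommand{\Sk}{\mathrm{Sk}}
\newcommand{\He}{\mathrm{H}}
\newcommand{\GL}{\mathrm{GL}}
\DeclareMathOperator{\End}{End}
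\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\rot}{rot}

\title{Handlebody diagram algebras and rigid local systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that Katz's rigid local systems govern the quantization of handlebody diagram algebras. A linear combination of irreducible characters of a free group is a classical limit of admissible HOMFLYPT circle parameters if and only if all its constituents are rigid. The tensor powers of an irreducible local system deform to modules over handlebody Hecke algebras if and only if the local system is rigid. Under a condition on local monodromies we prove the analogs for handlebody BMW algebras and for skein algebras of arbitrary reductive groups.
\end{abstract}

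\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{section:intro}

Hecke and BMW algebras deform symmetric groups and Brauer algebras. Much of their usefulness comes from the fact that two further structures deform along with them: the evaluation of closed diagrams, which leads to link polynomials, and the action on tensor space, which leads to Schur--Weyl duality.

Tubbenhauer--Vaz \cite{TV} study versions of these algebras in a handlebody of genus $g$. For $g=1$ both structures survive, and the permitted values of circles are described by the admissibility conditions for affine and cyclotomic BMW algebras, see e.g.\ \cite{WY}. For $g>1$ the paper \cite{TV} asks how to construct admissible parameters and for an effective criterion, and it proposes Markov traces and Schur--Weyl duality as further directions.

At $q=1$ there is no difficulty. Every representation $V$ of the free group $\F_g$ assigns to a circle the trace of its holonomy, and handlebody diagrams act on $V^{\otimes n}$. In this paper we determine for which irreducible $V$ these data deform. Almost none do. The ones that do are the \emph{rigid local systems} on the sphere with $g+1$ punctures, a class that starts with the hypergeometric equation and was classified by Katz \cite{Ka}.

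\subsection{What this paper does}

Write $\F_g=\langle x_0,\dots,x_g\mid x_0\cdots x_g=1\rangle$. An irreducible representation $\rho\colon\F_g\to\GL(V)$ of dimension $r$ is rigid if the conjugacy classes $C_j$ of the $\rho(x_j)$ satisfy
\begin{gather}\label{eq:katz}
\dim C_0+\dots+\dim C_g=2r^2-2.
\end{gather}
Katz's algorithm decides from the Jordan forms whether such a $\rho$ exists. The possible types are indexed by real roots of star-shaped Dynkin diagrams with $g+1$ legs \cite{CBS}.

We say that a representation at $q=1$ \emph{deforms} if it lies in the Zariski closure of the representations with $q^2\neq1$. By \emph{admissible circle parameters} we mean a one-dimensional representation of the skein algebra of closed diagrams. This is a scalar invariant of handlebody links which satisfies the skein relations and is multiplicative under stacking. In particular, it gives a Markov trace.

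\begin{enumerate}
\item \textbf{Circle parameters} (Theorem \ref{theorem:circles}). Let $\rho_1,\dots,\rho_k$ be pairwise non-isomorphic irreducible representations of $\F_g$, and let $m_1,\dots,m_k\in\C^\times$. The circle evaluation $\sum_im_i\tr\rho_i$ deforms to admissible HOMFLYPT parameters if and only if every $\rho_i$ is rigid.

\item \textbf{Hecke algebras} (Theorem \ref{theorem:hecke}). For $V$ irreducible and $n\geq2$, the tensor space $V^{\otimes n}$ deforms to a module over the handlebody Hecke algebra $\He_{g,n}$ if and only if $V$ is rigid.

\item \textbf{BMW algebras} (Section \ref{section:bmw}). For $g\geq2$ there are no admissible parameters in the original sense of \cite{TV}, where circles are evaluated at every height of a diagram. In the sense above, both the circle evaluation and the tensor powers of an irreducible orthogonal or symplectic local system deform if and only if it is rigid for the orthogonal or symplectic group.

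\item \textbf{Reductive groups} (Theorem \ref{theorem:general}). The existence statements above come from one theorem on the skein algebras of an arbitrary complex reductive group.
\end{enumerate}

Items (a) and (b) hold for all local monodromies. The existence statements in (c) and (d) need a condition on them, see Definition \ref{definition:plain}. All results concern classical limits: we do not classify all modules at a fixed $q\neq1$.

The closest earlier results are additive. Etingof--Montarani \cite{EM} and Gan \cite{Ga} deform modules of wreath products attached to real roots to modules over symplectic reflection algebras and their quiver analogs. Etingof--Gan--Oblomkov \cite{EGO} pass by monodromy from such algebras to quotients of $\He_{g,n}$. The existence half of (b) is a multiplicative counterpart of these constructions, with a different proof. Other connections of rigid local systems with conformal blocks and Hecke algebras appear in \cite{Be} and \cite{Ne}. We use the Goldman bracket \cite{Go}, its quantizations \cite{Tu}, \cite{AMR}, and the Jaeger--Turaev coproduct \cite{Ja}, \cite{Tu}, \cite{GG}.

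\subsection{Speculations}

\begin{enumerate}[label=$\bullet$]
\item \textbf{Other class functions.} A class function on $\F_g$ that deforms must vanish on all Goldman brackets. We prove the converse for linear combinations of characters, and we do not know whether it holds in general.

\item \textbf{Other local monodromies.} We expect that one-dimensional representations of finite $W$-algebras can be used to remove the condition in (c) and (d).
\end{enumerate}

\subsection{How to read this paper}

Section \ref{section:lifting} is pure algebra. Section \ref{section:rigid} verifies its hypotheses for skein algebras at rigid local systems. Sections \ref{section:hecke} and \ref{section:bmw} contain the applications. All representations are finite-dimensional, and $z=q-q^{-1}$ throughout.

\section{Lifting representations}\label{section:lifting}

\subsection{A lifting theorem}

Let $A$ be an $h$-adically complete $\C[[h]]$-algebra without $h$-torsion, and let $A_0=A/hA$. Let $X$ be an affine variety with a smooth point $x$, whose maximal ideal is $\m$. We assume:
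\begin{enumerate}[label=\upshape(L\arabic*)]
\item The algebra $A_0$ contains $\OO(X)$ in its center and is a finite module over it. Near $x$ it is an Azumaya algebra over $\OO(X)$, so that $A_0/\m A_0\cong\Mat_N(\C)$.
\item There is a Poisson bracket on $\OO(X)$ such that lifts $\tilde f,\tilde f'\in A$ of $f,f'\in\OO(X)$ satisfy $h^{-1}[\tilde f,\tilde f']\equiv\{f,f'\}$ modulo $h$. This bracket vanishes at $x$.
\end{enumerate}
The choice of lifts in (L2) does not matter, since $f$ and $f'$ are central. By (L2), the cotangent space $\lie=\m/\m^2$ is a Lie algebra with $[df,df']=d\{f,f'\}$. Let $\mathfrak{c}\subset\lie$ be the span of the differentials of those functions that lift to central elements of $A$. It is a central subalgebra, and our last assumption is:
\begin{enumerate}[label=\upshape(L\arabic*),start=3]
\item The Lie algebra $\lie/\mathfrak{c}$ is semisimple or zero.
\end{enumerate}

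\begin{theorem}\label{theorem:lifting}
The map $A_0\to\Mat_N(\C)$ lifts to a homomorphism of $\C[[h]]$-algebras $A\to\Mat_N(\C[[h]])$.
\end{theorem}

\begin{remark}
The proof uses Whitehead's lemma in the same way as the formal linearization of Poisson structures in \cite{We}.
\end{remark}

\begin{proof}
\textit{Reduction to $N=1$.} The ring $A$ is Noetherian because $A_0$ is. The kernel $\mathfrak{M}$ of $A\to\Mat_N(\C)$ is generated by a centralizing sequence, namely $h$ followed by lifts of generators of $\m$. Such ideals have the Artin--Rees property \cite[4.2.7]{MR}. Hence $0\to A\xrightarrow{h}A\to A_0\to0$ stays exact after $\mathfrak{M}$-adic completion. So the completion $\hat A$ has no $h$-torsion, and
\[
\hat A/h\hat A\cong\Mat_N\big(\C[[y_1,\dots,y_d]]\big),
\]
where the $y_i$ are local coordinates at $x$. Matrix units lift to $\hat A$. Thus $\hat A=\Mat_N(B)$, where $B$ is their centralizer. The algebra $B$ has no $h$-torsion, satisfies $B/hB=\C[[y_1,\dots,y_d]]$, and contains the images of all central elements of $A$.

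It suffices to find a homomorphism $B\to\C[[h]]$ lifting evaluation at $x$. For $b,b'\in B$ put $\langle b,b'\rangle=h^{-1}[b,b']\in B$. This is a Lie bracket and a derivation in each argument, and it reduces to the given Poisson bracket. Let $R_k=\C[h]/(h^{k+1})$, and let $\varphi\colon B\to R_k$ be a $\C[[h]]$-algebra homomorphism lifting evaluation at $x$. Call $\varphi$ \emph{unobstructed} if it kills all $\langle b,b'\rangle$. For $k=0$ this holds by (L2).

\textit{An unobstructed $\varphi$ lifts to $R_{k+1}$.} Let $K=\ker\varphi$, and choose lifts $Y_i\in K$ of the $y_i$. All commutators lie in $hK$, so $E=B/hK$ is commutative. Since $B$ has no $h$-torsion, there is an exact sequence of $\C[Y_1,\dots,Y_d]$-modules
\[
0\longrightarrow B/K\xrightarrow{\ h\ }E\longrightarrow\C[[y_1,\dots,y_d]]\longrightarrow0.
\]
The $Y_i$ act by zero on $B/K=R_k$ and form a regular sequence on the right term. Therefore the sequence stays exact modulo the $Y_i$, and $E/(Y_1,\dots,Y_d)$ has the basis $1,h,\dots,h^{k+1}$. This quotient is $R_{k+1}$, and the quotient map lifts $\varphi$.

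\textit{For $k\geq1$, a correction of order $h^k$ makes $\varphi$ unobstructed.} We have $h\varphi\langle b,b'\rangle=\varphi[b,b']=0$. So $\varphi\langle b,b'\rangle=h^k\omega(b,b')$ with $\omega(b,b')\in\C$. The form $\omega$ vanishes on $hB$ and is a derivation at $x$ in each argument, so it is an alternating form on $\lie$. The Jacobi identity for $\langle\ ,\ \rangle$ says that $\omega$ is a $2$-cocycle. Moreover $\omega(\mathfrak{c},\lie)=0$, because $\langle b,b'\rangle=0$ for central $b$.

By (L3) and Whitehead's lemma there is $\lambda\in\lie^*$ with $\omega(\xi,\eta)=\lambda[\xi,\eta]$. Then $b\mapsto\varphi(b)-h^k\lambda(db)$ is an unobstructed homomorphism which agrees with $\varphi$ modulo $h^k$.

Alternating the last two steps gives a sequence of homomorphisms that converges $h$-adically.
\end{proof}

\subsection{Deformations}

Let $\Lambda=\C[q^{\pm1},a^{\pm1}]$, where $a$ will be the framing parameter. Let $A$ now be a $\Lambda$-algebra of countable dimension over $\C$. Its representations on $\C^N$ in which $q$ and $a$ act by scalars are the complex points of an affine scheme. The coordinate ring $P$ of this scheme is generated over $\Lambda$ by matrix entries. Let $J\subset P$ be the ideal of functions that vanish at all complex points with $z\neq0$.

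\begin{definition}\label{definition:deforms}
A representation with $q=a=1$ \emph{deforms} if $J$ vanishes on it. For $\C[q^{\pm1}]$-algebras we use the same definition without $a$.
\end{definition}

\begin{lemma}\label{lemma:deforms}
\leavevmode
\begin{enumerate}
\item A pointwise limit of representations that deform also deforms.
\item A representation deforms if and only if it is a specialization of a representation over a commutative $\Lambda$-algebra $R$ in which $z$ is not a zero divisor.
\end{enumerate}
\end{lemma}

\begin{proof}
\textit{(a).} An element of $J$ involves only finitely many matrix entries.

\textit{(b).} For the forward direction take $R=P/J$. Conversely, let $s\in J$. The Nullstellensatz holds for commutative $\C$-algebras of countable dimension, so $s$ is nilpotent in $P[z^{-1}]$. Hence its image in $R$ is nilpotent and is killed by the specialization.
\end{proof}

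\section{Skein algebras at rigid local systems}\label{section:rigid}

Let $\Sigma$ be a disk with $g$ holes and boundary circles $\partial_0,\dots,\partial_g$. Then $\pi_1(\Sigma)=\F_g$, and the handlebody is $\Sigma\times[0,1]$. The holes give the core strands of \cite{TV}. Let $G$ be a complex reductive group, not necessarily connected. Fix a non-degenerate invariant symmetric form on its Lie algebra $\g$, with dual tensor $t\in\g\otimes\g$.

\subsection{Rigid local systems}

A homomorphism $\rho\colon\F_g\to G$ is \emph{good} if its conjugation orbit is closed and its centralizer is the center $Z(G)$. By Luna's slice theorem \cite{Lu}, the good homomorphisms form an open set, which is a principal $G/Z(G)$-bundle over a smooth open subset of $X=G^g/\!/G$. The tangent space of $X$ at such a $\rho$ is $H^1(\Sigma;\g)$, with coefficients twisted by $\Ad\rho$. If $G$ is $\GL(V)$, $\mathrm{O}(V)$ or $\mathrm{Sp}(V)$ and $\rho$ is irreducible on $V$, then $\rho$ is good. See e.g.\ \cite{Si} for background.

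The $c_j=\rho(x_j)$ are the \emph{local monodromies}. We write $C_j$ for their conjugacy classes and $\z_j\subset\g$ for their centralizers. Consider the exact sequence
\begin{gather}\label{eq:sequence}
0\to\g^G\to\bigoplus_{j=0}^g\z_j\xrightarrow{\ \delta\ }H^1(\Sigma,\partial\Sigma;\g)\xrightarrow{\ \Pi\ }H^1(\Sigma;\g)\xrightarrow{\ \mathrm{res}\ }H^1(\partial\Sigma;\g).
\end{gather}

\begin{definition}
A good $\rho$ is \emph{($G$-)rigid} if $\Pi=0$.
\end{definition}

The source and target of $\Pi$ are dual, of dimension $(g-1)\dim G+\dim Z(G)$. Hence
\begin{gather}\label{eq:rank}
\operatorname{rank}\Pi=\sum_{j=0}^g\dim C_j-2\dim G/Z(G).
\end{gather}
For $G=\GL(V)$ this recovers \eqref{eq:katz}.

\begin{example}\label{example:rigid}
Let $G=\GL(V)$.
\begin{enumerate}
\item All $V$ of rank one are rigid. For $g\leq1$ there are no other irreducibles, which is why rigidity is invisible in these genera.
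\item For $g=2$ the hypergeometric local systems are rigid. They exist in every rank $r$, with class dimensions $r^2-r$, $r^2-r$ and $2r-2$.
\item For every $g\geq2$ the Jordan--Pochhammer local systems of rank $g$ are rigid. All their $g+1$ classes have dimension $2g-2$.
\item For $g\geq3$ a local system of rank two without scalar local monodromy is not rigid.
\end{enumerate}
\end{example}

\begin{definition}\label{definition:plain}
An element $c\in G$ is \emph{plain} if it is semisimple and its centralizer $Z_G(c)$ acts trivially on the center of $\operatorname{Lie}Z_G(c)$. It is \emph{nearly semisimple} if it is a limit of semisimple elements whose conjugacy classes have the same dimension as that of $c$.
\end{definition}

\begin{lemma}\label{lemma:plain}
\leavevmode
\begin{enumerate}
\item Every element of $\GL(V)$ is nearly semisimple.
\item If $c$ is plain, then the gradients at $c$ of the characters of $G$ span the center of $\operatorname{Lie}Z_G(c)$.
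\item A rigid $\rho$ with nearly semisimple local monodromies is a limit of rigid homomorphisms with plain local monodromies.
\end{enumerate}
\end{lemma}

\begin{proof}
\textit{(a).} In each Jordan block replace the diagonal $(\mu,\mu,\mu,\dots)$ by $(\mu,\mu e^s,\mu e^{2s},\dots)$. For small $s\neq0$ the result is semisimple. Its eigenvalue multiplicities are the parts of the partitions dual to the Jordan types, so the dimension of the centralizer is unchanged.

\textit{(b).} Let $c$ be semisimple, $Z=Z_G(c)$ and $\z=\operatorname{Lie}Z$. Near $c$, the set $c\exp(\z)$ is a slice for the conjugation action. By \cite{Lu} the gradients at $c$ of invariant functions therefore span $\z^Z$. For plain $c$ this is the center of $\z$, and invariant functions are spanned by characters.

\textit{(c).} In the notation of (b), the slice theorem also gives $Z_G(c\exp\zeta)=Z_Z(\zeta)$ for small $\zeta\in\z$. The group $Z$ acts on the center of $\z$ through a finite group. So for a small generic central $\zeta$ the element $c\exp\zeta$ is plain, and its class has the same dimension as that of $c$. Thus each $c_j$ is a limit of plain elements $c_j'$ with the same class dimension.

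Now consider the map
\[
Z(G)\times G^{g+1}\to G,\qquad(u,k_0,\dots,k_g)\mapsto u\prod_{j=0}^gk_jc_jk_j^{-1}.
\]
At the identity, the derivatives in the $k_j$ span the orthogonal complement of $\bigcap_j\z_j=\g^G$. The derivative in $u$ supplies $\g^G$, so the map is a submersion there. By the implicit function theorem, the equation $u\prod_jk_jc_j'k_j^{-1}=1$ has solutions tending to the identity as $c_j'\to c_j$. Absorbing $u$ into $c_0'$ gives homomorphisms that converge to $\rho$. They are eventually good, and then they are rigid by \eqref{eq:rank}.
\end{proof}

\subsection{Skein algebras}

Let $\mathcal{C}$ be Drinfeld's ribbon category \cite{Dr}. Its objects are the $G$-modules and its morphism spaces are $\Hom_G(-,-)[[h]]$. The braiding is $\mathrm{flip}\circ e^{ht/2}$, and the associator is $1+O(h^2)$.

Fix $n\geq0$ framed points in the interior of $\Sigma$, labeled by $G$-modules with tensor product $W$. Let $\Sk_G(W)$ be the $h$-adic completion of the skein algebra of $\mathcal{C}$-labeled ribbon graphs in $\Sigma\times[0,1]$ that end on these points at the bottom and at the top.

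We use the standard description of the skein module of a handlebody, see \cite{Co} or \cite{GJS}. Every object of $\mathcal{C}$ is a sum of simple $G$-modules $U_\lambda$. So cutting along $g$ disks identifies the uncompleted skein module with the free $\C[[h]]$-module
\[
\bigoplus_{\lambda_1,\dots,\lambda_g}\Hom_G\Big(W,\ W\otimes\bigotimes_{u=1}^gU_{\lambda_u}\otimes U_{\lambda_u}^*\Big)[[h]].
\]
Hence $\Sk_G(W)$ has no $h$-torsion. By the Peter--Weyl theorem, taking holonomies gives
\begin{gather}\label{eq:classical}
\Sk_G(W)/h\cong\big(\OO(G^g)\otimes\End W\big)^G.
\end{gather}

Closed graphs reduce to functions $f\in\OO(X)$, and these span $\OO(X)$. The differential
\[
df\in H^1(\Sigma;\g)^*=H_1(\Sigma;\g)\cong H^1(\Sigma,\partial\Sigma;\g)
\]
is represented by a cycle on the graph. Its coefficient on an edge is obtained by inserting elements of $\g$ into that edge.

Exchanging the heights of two closed graphs changes one crossing at each intersection point of their projections. Modulo $h^2$, each change contributes $h$ times the insertion of $t$, with the sign of the intersection. So the commutator of the graphs is $h\{f,f'\}+O(h^2)$, where $\{f,f'\}$ is the intersection pairing of $df$ and $df'$. This is the Goldman bracket \cite{Go}, \cite{AMR}. Its bivector at a good $\rho$ is the map $\Pi$ in \eqref{eq:sequence}. In particular:
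\begin{gather}\label{eq:vanishing}
\text{a good $\rho$ is rigid if and only if the Goldman bracket vanishes at $\rho$.}
\end{gather}

\begin{proposition}\label{proposition:lie}
Let $\rho$ be rigid, and let $\lie=H^1(\Sigma,\partial\Sigma;\g)$ be the cotangent Lie algebra of $X$ at $\rho$. Up to a sign, $\delta\colon\bigoplus_j\z_j\to\lie$ is a surjective homomorphism of Lie algebras. For an invariant function $\psi$ on $G$, the differential of $\psi(c_j)\in\OO(X)$ is, up to a sign, the image under $\delta$ of the gradient of $\psi$ at $c_j$.
\end{proposition}

\begin{proof}
Surjectivity follows from $\Pi=0$. Under Poincar\'e duality, $\delta$ is the transpose of $\mathrm{res}$ up to a sign. This gives the last claim.

To compute the bracket, choose base points $b_j\in\partial_j$. Let $Y$ be the variety of $G$-representations of the fundamental groupoid of $\Sigma$ on these points. It is smooth, with tangent spaces $H^1(\Sigma,\{b_0,\dots,b_g\};\g)$. The gauge group $G^{g+1}$ acts on it with quotient $X$, and the boundary holonomies are maps $c_j\colon Y\to G$. We lift $\rho$ to a point of $Y$.

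For $f\in\OO(X)$, the image of $df\in H^1(\Sigma,\partial\Sigma;\g)$ in these tangent spaces is a vector field $v_f$ on $Y$. It is regular: if $f$ is given by a graph, then $v_f$ varies the holonomy of a path by a sum over the intersections of the path with the graph. It projects to the Hamiltonian vector field of $f$ on $X$. It kills all the maps $c_j$, since the graph misses the boundary.

At $\rho$ write $df=\delta(\xi)$ with $\xi=(\xi_j)\in\bigoplus_j\z_j$. Then $v_f(\rho)$ is the coboundary of $\xi\in H^0(\{b_0,\dots,b_g\};\g)$. In other words, it is the value at $\rho$ of the vector field $\xi_Y$ of the infinitesimal gauge transformation $\xi$. So $w=v_f-\xi_Y$ has the following properties.
\begin{enumerate}[label=$\bullet$]
\item It vanishes at $\rho$.
\item It projects to the Hamiltonian vector field of $f$ on $X$.
\item Under $c_j$ it is related to the vector field on $G$ given by conjugation with $-\xi_j$.
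\end{enumerate}
Linearize $w$ at $\rho$. We find that
\[
\mathrm{res}\colon H^1(\Sigma;\g)\to\bigoplus_j\g/(1-\Ad c_j)\g
\]
intertwines the linearized Hamiltonian vector field of $f$ with $\bigoplus_j\ad\xi_j$, up to a sign that depends only on conventions. The transpose of this linearized vector field is $[df,-]$. Transposing therefore gives $[\delta\xi,\delta\eta]=\pm\delta[\xi,\eta]$.
\end{proof}

\begin{theorem}\label{theorem:general}
Let $\rho\colon\F_g\to G$ be good with plain local monodromies. Suppose that $W\neq0$ and that $Z(G)$ acts on $W$ by scalars. Evaluation at $\rho$ in \eqref{eq:classical} lifts to a representation
\[
\Sk_G(W)\to\End(W)[[h]]
\]
if and only if $\rho$ is rigid.
\end{theorem}

\begin{proof}
Suppose a lift exists. Taking the trace of the commutator of two closed graphs gives $\dim W\cdot\{f,f'\}(\rho)=0$. So $\rho$ is rigid by \eqref{eq:vanishing}.

Conversely, we apply Theorem \ref{theorem:lifting}. The algebra \eqref{eq:classical} is a module of covariants, so it is finite over $\OO(X)$. Near $\rho$ it is the bundle of algebras associated with a principal $G/Z(G)$-bundle and the $G/Z(G)$-algebra $\End W$. This gives (L1), and (L2) is \eqref{eq:vanishing}.

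A loop labeled by a $G$-module $U$ and running very close to $\partial_j$ is central in $\Sk_G(W)$. It lifts $\tr_U(c_j)$. By Lemma \ref{lemma:plain}(b) and Proposition \ref{proposition:lie}, the space $\mathfrak{c}$ contains the images of the centers of all $\z_j$. The $\z_j$ are reductive, so $\lie/\mathfrak{c}$ is a quotient of $\bigoplus_j[\z_j,\z_j]$. This is (L3).
\end{proof}

\begin{remark}\label{remark:super}
One can use a central involution of $G$ to regard $G$-modules as super vector spaces. This only changes signs in the evaluation of graphs, and the proofs above apply unchanged.
\end{remark}

\subsection{Several local systems at once}

For transverse loops $\alpha,\beta$ in $\Sigma$, the Goldman bracket of loops is
\[
[\alpha,\beta]=\sum_{p\in\alpha\cap\beta}\varepsilon_p\,\alpha_p\beta_p.
\]
Here $\varepsilon_p$ is the sign of the intersection, and $\alpha_p\beta_p$ is the free homotopy class of the product based at $p$. For $G=\GL(V)$ with the trace form, $t$ acts on $V\otimes V$ as the flip. Hence $\{\tr\alpha,\tr\beta\}=\tr[\alpha,\beta]$.

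\begin{lemma}\label{lemma:goldman}
Let $(\rho_i,V_i)$ be finitely many pairwise non-isomorphic irreducible representations of $\F_g$.
\begin{enumerate}
\item The tuples $(d_{\rho_i}\tr\gamma)_i$ for $\gamma\in\F_g$ span $\bigoplus_iH^1(\Sigma;\End V_i)^*$.
\item If all $m_i$ are non-zero, then $\sum_im_i\tr\rho_i$ vanishes on all $[\alpha,\beta]$ if and only if all $\rho_i$ are rigid.
\end{enumerate}
\end{lemma}

\begin{proof}
\textit{(a).} Classes in $H^1(\Sigma;\End V_i)$ are represented by derivations $D_i\colon\C\F_g\to\End V_i$. We must show that $\sum_i\tr D_i=0$ forces all $D_i$ to be inner. Let $I$ be the kernel of the surjection $\C\F_g\to\prod_i\End V_i$. For $u\in I$ and $v\in\C\F_g$ we have
\[
0=\sum_i\tr D_i(uv)=\sum_i\tr\big(D_i(u)\rho_i(v)\big).
\]
So all $D_i(u)$ vanish. Thus the $D_i$ factor through a semisimple algebra, and they are inner.

\textit{(b).} By (a), the form $(\alpha,\beta)\mapsto\sum_im_i\tr\rho_i[\alpha,\beta]$ is the pullback of $\bigoplus_im_i\Pi_{\rho_i}$ along a surjection.
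\end{proof}

\section{Handlebody Hecke algebras and HOMFLYPT parameters}\label{section:hecke}

For $G=\GL(V)$ with the trace form, the braiding $\sigma$ on $V\otimes V$ satisfies $\sigma-\sigma^{-1}=z$ for $q=e^{h/2}$, and the twist is $a=q^{\dim V}$. So strands labeled by $V$ satisfy the HOMFLYPT relations in $\mathcal{C}$.

\subsection{Admissible circle parameters}

Let $\Sk_g$ be the $\Lambda$-algebra spanned by framed oriented links in $\Sigma\times[0,1]$, including the empty link, with multiplication by stacking. The relations are
\[
L_+-L_-=zL_0,\qquad(\text{positive kink})=a,\qquad z\cdot(\text{unknot})=a-a^{-1}.
\]
\emph{Admissible HOMFLYPT parameters} are one-dimensional representations of $\Sk_g$. Every class function $\chi$ on $\F_g$ gives one with $q=a=1$, by sending a link to the product of the values of $\chi$ on its components. We call this representation $\chi$ as well.

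\begin{theorem}\label{theorem:circles}
Let $\chi=\sum_im_i\tr\rho_i$, where the $\rho_i$ are pairwise non-isomorphic irreducible representations of $\F_g$ and $m_i\in\C^\times$. Then $\chi$ deforms if and only if all $\rho_i$ are rigid.
\end{theorem}

To pass from one local system to several we use the Jaeger--Turaev coproduct
\[
\Delta\colon\Sk_g\to\Sk_g\otimes_{\C[q^{\pm1}]}\Sk_g,\qquad\Delta(a)=a\otimes a.
\]
Draw a link as a diagram $D$ on $\Sigma$. A \emph{state} smooths some crossings according to the orientation and labels the resulting components by $1$ or $2$. At each smoothed crossing, the label along the former overstrand must change from $1$ to $2$. Let $D_1$ and $D_2$ be the two labeled parts, and let $s_\pm$ be the numbers of smoothed positive and negative crossings. With $\rot$ the planar rotation number,
\[
\Delta(D)=\sum_{\text{states}}z^{s_+}(-z)^{s_-}\,a^{-\rot D_2}D_1\otimes a^{\rot D_1}D_2.
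\]
This formula is due to Jaeger \cite{Ja}. It defines a homomorphism of $\C[q^{\pm1}]$-algebras, see \cite[Section 9]{Tu} and, for the framed version used here, \cite{GG}. All we need beyond this is its classical limit. For $z=0$ no crossing is smoothed, so
\begin{gather}\label{eq:sum}
(\chi\otimes\chi')\circ\Delta=\chi+\chi',
\end{gather}
where the sum is that of class functions.

\begin{lemma}\label{lemma:linear}
The class functions that deform form a complex vector space.
\end{lemma}

\begin{proof}
Let $R=P/J$ be as in Section \ref{section:lifting}, for $A=\Sk_g$ and $N=1$. It has no $z$-torsion, so its localizations at $q=1$ and at $q=-1$ are flat over $\C[q^{\pm1}]$. Hence $R\otimes_{\C[q^{\pm1}]}R$ has no $z$-torsion either. If $\chi$ and $\chi'$ deform, then $\chi+\chi'$ factors through this ring by \eqref{eq:sum}. So it deforms by Lemma \ref{lemma:deforms}(b).

Next let $s\in J$ and let $\chi$ deform. The value of $s$ at the class function $m\chi$ is a polynomial in $m$. It vanishes for all positive integers $m$, and therefore for all $m\in\C$.
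\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem:circles}]
Let $K_\alpha$ and $K_\beta$ be knots that project to transverse loops $\alpha$ and $\beta$. Changing their mutual crossings one at a time gives
\[
K_\alpha K_\beta-K_\beta K_\alpha=\pm z\sum_{p\in\alpha\cap\beta}\varepsilon_pK_p,
\]
where $K_p$ is a knot in the class $\alpha_p\beta_p$. All admissible parameters with $z\neq0$ kill $\sum_p\varepsilon_pK_p$. Hence a class function that deforms kills $[\alpha,\beta]$, and Lemma \ref{lemma:goldman}(b) shows that all $\rho_i$ are rigid.

For the converse, Lemma \ref{lemma:linear} lets us assume $\chi=\tr\rho$ with $\rho$ rigid. By Lemma \ref{lemma:plain}(a),(c) and Lemma \ref{lemma:deforms}(a) we may also assume that the local monodromies are plain. Theorem \ref{theorem:general} for $n=0$ then gives
\[
\Sk_g\to\Sk_{\GL(V)}(\C)\to\C[[h]],
\]
which lifts $\chi$. Lemma \ref{lemma:deforms}(b) finishes the proof.
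\end{proof}

\subsection{Tensor space}

The handlebody braid group $\mathrm{B}_{g,n}$ is the fundamental group of the space of $n$ unordered points in $\Sigma$. The \emph{handlebody Hecke algebra} $\He_{g,n}$ is the quotient of $\C[q^{\pm1}]\mathrm{B}_{g,n}$ by $\sigma-\sigma^{-1}=z$ for the half twists $\sigma$. At $q=1$ it is the group algebra of the handlebody Coxeter group $\F_g\wr\mathrm{S}_n$.

For $n\geq2$ and a module $M$ of this group, define a class function on $\F_g$ by
\[
\chi_M(\gamma)=\tr_M\big((\gamma,1,\dots,1)\cdot(1\,2)\big).
\]

\begin{proposition}\label{proposition:two-cycle}
If $M$ deforms to $\He_{g,n}$, then $\chi_M$ vanishes on all Goldman brackets.
\end{proposition}

\begin{proof}
Take generic loops $\alpha$ and $\beta$ based at the first and second of the $n$ points, each avoiding the other $n-1$ points. Let $B_\alpha$ and $B_\beta$ be the pure braids that move one point along these loops.

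The braids $B_\alpha B_\beta$ and $B_\beta B_\alpha$ are the two boundary paths of the square $(s,s')\mapsto(\alpha(s),\beta(s'))$. Sweep one path to the other through monotone paths. The two strands collide once for each $p\in\alpha\cap\beta$, and each collision is a crossing change of sign $\varepsilon_p$, up to a common sign. Hence
\[
B_\alpha B_\beta-B_\beta B_\alpha=\pm z\sum_{p\in\alpha\cap\beta}\varepsilon_pB_p,
\]
where in the braid $B_p$ the two points exchange their routes at $p$.

So $\sum_p\varepsilon_p\tr B_p$ vanishes on all modules with $z\neq0$, and therefore on $M$. The image of $B_p$ in $\F_g\wr\mathrm{S}_n$ is conjugate to $(\alpha_p\beta_p,1,\dots,1)\cdot(1\,2)$, which gives the claim.
\end{proof}

\begin{theorem}\label{theorem:hecke}
For an irreducible representation $(\rho,V)$ of $\F_g$ the following are equivalent.
\begin{enumerate}
\item The representation $\rho$ is rigid.
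\item The module $V^{\otimes n}$ deforms to $\He_{g,n}$ for all $n$.
\item The module $V^{\otimes n}$ deforms to $\He_{g,n}$ for some $n\geq2$.
\end{enumerate}
\end{theorem}

\begin{proof}
Assume (a). As in the proof of Theorem \ref{theorem:circles}, we may take the local monodromies to be plain. Frame braids by a constant vector field on the planar surface $\Sigma$, and label their strands by $V$. This gives a homomorphism $\He_{g,n}\to\Sk_{\GL(V)}(V^{\otimes n})$. Followed by evaluation at $\rho$, it is the natural action of $\F_g\wr\mathrm{S}_n$. So (b) follows from Theorem \ref{theorem:general} and Lemma \ref{lemma:deforms}(b).

Clearly (b) implies (c). Finally $\chi_{V^{\otimes n}}=(\dim V)^{n-2}\tr\rho$, so (c) implies (a) by Proposition \ref{proposition:two-cycle} and Lemma \ref{lemma:goldman}(b).
\end{proof}

\begin{corollary}
Let $V$ be rigid of rank $r$, and fix $n$. Then $V^{\otimes n}$ lies in an irreducible algebraic family of $\He_{g,n}$-modules which contains a simple module of dimension $r^n$ for all but finitely many $q\in\C^\times$.
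\end{corollary}

\begin{proof}
The algebra $\He_{g,n}$ is finitely generated, so its representations form a variety. By Theorem \ref{theorem:hecke}, some irreducible component through $V^{\otimes n}$ dominates the $q$-line. The module $V^{\otimes n}$ is simple, and simplicity is an open condition.
\end{proof}

The obstruction also applies beyond tensor space. By Clifford theory, a simple module of $\F_g\wr\mathrm{S}_n$ is induced from $\bigotimes_i(V_i^{\otimes|\lambda_i|}\otimes S^{\lambda_i})$. Here the $(\rho_i,V_i)$ are pairwise non-isomorphic irreducibles and the $S^{\lambda_i}$ are Specht modules.

\begin{corollary}
If such a simple module deforms to $\He_{g,n}$, then $V_i$ is rigid whenever the contents of the boxes of $\lambda_i$ have non-zero sum.
\end{corollary}

\begin{proof}
The statement is empty for $n\leq1$. For $n\geq2$ the formula for induced characters gives $\chi_M=\sum_im_i\tr\rho_i$. For $|\lambda_i|\geq2$, the coefficient $m_i$ is a positive multiple of the character of $S^{\lambda_i}$ at a transposition, and hence of the sum of the contents. Now apply Proposition \ref{proposition:two-cycle} and Lemma \ref{lemma:goldman}(b).
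\end{proof}

\section{Handlebody BMW algebras}\label{section:bmw}

Let $\mathrm{T}_{g,n}$ be the $\Lambda$-algebra of framed unoriented tangles in $\Sigma\times[0,1]$ with $n$ ends at the bottom and $n$ at the top. The relations are
\[
L_+-L_-=z(L_0-L_\infty),\qquad(\text{positive kink})=a,\qquad z\cdot(\text{unknot}-1)=a-a^{-1}.
\]
Closed components are kept, so $\mathrm{T}_{g,0}$ is the Kauffman skein algebra of $\Sigma$.

\subsection{Evaluating circles at every height}

The algebra $\mathrm{BMW}_{g,n}(\boldsymbol{c},q,a)$ of \cite{TV} is defined over a domain, and it replaces closed components by scalars $\boldsymbol{c}$ wherever they occur. The parameters are called admissible there if certain lifts of perfect matchings form a basis. These lifts include all elements of the free group on the coils $\tau_1,\dots,\tau_g$, where $\tau_u$ winds the first strand around the cores $u,\dots,g$.

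\begin{proposition}\label{proposition:nogo}
Let $g\geq2$, $n\geq1$ and $z\neq0$. For every $\boldsymbol{c}$, the four elements $\tau_1^{\pm1}\tau_g$ and $\tau_g\tau_1^{\pm1}$ are linearly dependent in $\mathrm{BMW}_{g,n}(\boldsymbol{c},q,a)$. In particular, no parameters are admissible in the sense of \cite{TV}.
\end{proposition}

\begin{proof}
Let $\gamma$ be a horizontal circle enclosing all cores. Let $\gamma'$ be a horizontal circle enclosing all cores and the first strand. Expanding $\gamma$ to $\gamma'$ makes one crossing change with this strand. The two smoothings insert the circle into the strand in the two possible directions. They are $\tau_1$ and $\tau_1^{-1}$ up to framing, so
\[
\gamma'=\gamma+z(u\tau_1+u'\tau_1^{-1})
\]
for units $u$ and $u'$. The circle $\gamma'$ commutes with $\tau_g$ by an isotopy, and $\gamma$ is a scalar. Hence $z[u\tau_1+u'\tau_1^{-1},\tau_g]=0$. For $g\geq2$ this relation involves four distinct elements of $\F_g$.
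\end{proof}

This is why we take admissible parameters to be one-dimensional representations of $\mathrm{T}_{g,0}$. They allow circles to be evaluated at one end of a diagram.

\subsection{Orthogonal and symplectic local systems}

Let $G=\mathrm{O}(V)$ or $G=\mathrm{Sp}(V)$. In the symplectic case we regard $V$ as odd, see Remark \ref{remark:super}. For a suitable non-zero multiple of the trace form, strands labeled by $V$ satisfy the Kauffman relations in $\mathcal{C}$, with $q=e^{h/2}$ and $a=q^{\operatorname{sdim}V-1}$, cf.\ \cite{LM}. This gives homomorphisms
\begin{gather}\label{eq:kauffman}
\mathrm{T}_{g,n}\to\Sk_G(V^{\otimes n}).
\end{gather}
Evaluation at $\rho\colon\F_g\to G$ makes $V^{\otimes n}$ a $\mathrm{T}_{g,n}$-module with $q=a=1$. This is the handlebody version of Brauer's tensor space. For $n=0$ it evaluates a circle to the supertrace of its holonomy.

\begin{theorem}\label{theorem:bmw}
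Let $\rho\colon\F_g\to G$ be irreducible on $V$.
\begin{enumerate}
\item If $V^{\otimes n}$ deforms to $\mathrm{T}_{g,n}$ for some $n\geq0$, then $\rho$ is $G$-rigid.
\item If $\rho$ is $G$-rigid with nearly semisimple local monodromies, then $V^{\otimes n}$ deforms to $\mathrm{T}_{g,n}$ for all $n\geq0$.
\end{enumerate}
\end{theorem}

\begin{proof}
\textit{(a).} Take knots $K_\alpha$ and $K_\beta$ whose projections are transverse and avoid the $n$ points. Their commutator in $\mathrm{T}_{g,n}$ is $\pm z\sum_p\varepsilon_p(K_p-K_p')$, with knots $K_p$ and $K_p'$ in the classes $\alpha_p\beta_p$ and $\alpha_p\beta_p^{-1}$. This sum has trace zero on all modules with $z\neq0$, and hence on $V^{\otimes n}$. So
\[
\sum_{p\in\alpha\cap\beta}\varepsilon_p\big(\tr\rho(\alpha_p\beta_p)-\tr\rho(\alpha_p\beta_p^{-1})\big)=0.
\]
By \eqref{eq:kauffman}, the left side is a non-zero constant times the Goldman bracket $\{\tr\alpha,\tr\beta\}(\rho)$ for $G$. The space $H^1(\Sigma;\g)$ is a direct summand of $H^1(\Sigma;\End V)$. So by Lemma \ref{lemma:goldman}(a) the $d\tr\alpha$ span its dual. Hence $\Pi=0$.

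\textit{(b).} By Lemma \ref{lemma:plain}(c) and Lemma \ref{lemma:deforms}(a) we may assume that the local monodromies are plain. Compose \eqref{eq:kauffman} with the representation from Theorem \ref{theorem:general}, and apply Lemma \ref{lemma:deforms}(b).
\end{proof}

\begin{example}
The criteria for Hecke and BMW algebras differ already for $g=2$. Take a Zariski dense homomorphism $\F_2\to\mathrm{SL}_2(\C)$ whose local monodromies have no fourth root of unity as an eigenvalue, and let $V$ be its symmetric square.
\begin{enumerate}
\item In $\mathrm{O}_3(\C)$ the class dimensions add up to $2+2+2=2\dim\mathrm{O}_3(\C)$. So $\tr_V$ deforms to admissible Kauffman parameters, and all $V^{\otimes n}$ deform to $\mathrm{T}_{2,n}$.
\item In $\GL_3(\C)$ they add up to $18\neq16$. So $\tr_V$ does not deform to admissible HOMFLYPT parameters, and $V^{\otimes n}$ does not deform to $\He_{2,n}$ for any $n\geq2$.
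\end{enumerate}
\end{example}

\end{document}
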